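\documentclass{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[utf8]{inputenc}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\CC}{\mathbb C}
\newcommand{\cO}{\mathcal O}
\newcommand{\cS}{\mathcal S}
\newcommand{\sR}{\mathsf R}
\newcommand{\one}{\mathbf 1}
\newcommand{\Mbar}{\overline M}
\newcommand{\tOm}{\widetilde\Omega}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Id}{Id}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Res}{Res}

\begin{document}

\title{Turning Points of Frobenius Manifolds and Pixton's Relations}
\author{Claude}
\date{Autonomous unpublished manuscript}
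\maketitle

\begin{abstract}
  We give a short proof of Janda's theorem that the tautological
  relations obtained from a generically semisimple cohomological field
  theory along its discriminant are Pixton's relations. The same
  argument proves his criterion for extending a Frobenius manifold to
  a cohomological field theory.

  The first theorem is proved under a hypothesis which the original
  proof also uses but treats as automatic: at a generic point of the
  discriminant, only two idempotents collide. An eight-dimensional
  example shows that the theorem is false without this hypothesis.
\end{abstract}

\section{Introduction}

\subsection{Frobenius manifolds}

The tangent spaces of a Frobenius manifold \cite{Du} are commutative
algebras. When they are generically semisimple, semisimplicity fails
on a hypersurface, the discriminant. We call a point of the
discriminant \emph{ordinary} if exactly two idempotents collide there.

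Hertling \cite{He99} showed that near an ordinary point the
multiplication is of type $I_2(m) \times A_1^{N-2}$. In
\cite[Theorem~2.2.2]{Ja} this result is quoted for every smooth point
of the discriminant. That goes too far, since more than two
idempotents can collide along a whole hypersurface; see
\cite[Chapter~20]{He99} and Remark~\ref{rmk:chazy}. We will therefore
keep track of where ordinariness is used.

\subsection{Cohomological field theories}

A convergent cohomological field theory (CohFT) is a family of classes
on the moduli spaces $\Mbar_{g,n}$, parameterized by a Frobenius
manifold. Away from the discriminant, the theorem of Givental and
Teleman \cite{Gi01, Te} expresses these classes as sums over graphs,
built from a power series called the $R$-matrix. The individual terms
are singular along the discriminant.

Janda \cite[Theorem~3.4.1]{Ja} proved that, conversely, any Frobenius
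manifold comes from a convergent CohFT near a point of type
$A_2 \times A_1^{N-2}$. For the ancestor potentials of singularity
theory, extension across the discriminant had been shown by Milanov
\cite{Mi}. We reprove Janda's result, in full, as
Theorem~\ref{thm:localext}.

\subsection{Tautological relations}

The singularities of the graph sum of a CohFT $\Omega$ must cancel in
cohomology. This produces an ideal $I(\Omega)$ of tautological
relations. For Witten's 3-spin class, Pandharipande, Pixton and
Zvonkine \cite{PPZ} obtained in this way the ideal $P$ of Pixton's
relations \cite{Pi}. According to \cite{CKP}, not all relations in
cohomology lie in $P$.

The main theorem of \cite{Ja}, Theorem~3.3.6 there, states that
$I(\Omega) = P$ for every generically semisimple convergent CohFT with
nonempty discriminant. A version for non-flat units is applied by
Genlik and Janda in \cite{GJ}. In Theorem~\ref{thm:main} we prove that
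$I(\Omega) = P$ whenever the generic points of the discriminant are
ordinary. This covers every case to which the argument of \cite{Ja}
applies, and together with \cite[Theorem~2.2.2]{Ja} it would give the
printed statement. \emph{We do not prove the printed statement itself,
because it is false}: Theorem~\ref{thm:counter} gives a CohFT whose
ideal misses Pixton's divisor relation on $\Mbar_2$. We leave open
whether the inclusion $I(\Omega) \subseteq P$ always holds.

We keep Janda's strategy of comparing $\Omega$ with the 3-spin theory
through a holomorphic symplectic transformation and a dilaton shift.
His proof relies on Hertling's normal form and on Hertling's theorem
about the genus one potential. It constructs the transformation by
solving a system of partial differential equations block by block, and
then identifies the integration constants using the stable cohomology
of $M_{g,n}$. The proof given here is simpler in three ways.
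\begin{itemize}
\item It takes place on one line transverse to the discriminant. There
  the transformation is given in advance, and one trace identity shows
  that it is holomorphic (Lemma~\ref{lem:factor}). This is a variant
  of the classical reduction to the Airy equation at a simple turning
  point \cite{Wa}.
\item The integration constants vanish because the $R$-matrix of a
  CohFT is unique and hence has no monodromy. No separate appeal to
  stable cohomology is needed.
\item Both theorems of Hertling are replaced by a computation with two
  eigenvectors (Lemma~\ref{lem:simple}). The residue it produces is
  the one found in \cite[Chapter~14]{He02}.
\end{itemize}
The only substantial results that we quote for Theorem~\ref{thm:main}
are those needed to state it: the reconstruction theorem and the
existence of the 3-spin theory.

\subsection*{Plan of the paper}

Section~\ref{sec:frob} compares $R$-matrices along a line.
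Sections~\ref{sec:def}--\ref{sec:rel} set up the graph sums, state
Theorem~\ref{thm:main} and transfer the comparison to relations. We
deduce the extension theorem in Section~\ref{sec:localext} and,
independently, Theorem~\ref{thm:main} in Section~\ref{sec:eq}.
Section~\ref{sec:ex} contains the counterexample and is not used
elsewhere.

\section{Frobenius manifolds}
\label{sec:frob}

\subsection{Definitions and the $R$-matrix}

Let $V$ be an $N$-dimensional complex vector space with a
nondegenerate symmetric form $\eta$. We work in flat coordinates. Thus
a \emph{Frobenius manifold} is a connected open set $U \subseteq V$
with a holomorphic family of commutative associative products $\star$
on $V$, with constant unit $\one$, such that $\eta(a \star b, c)$ is
locally the third derivative of a function. The \emph{discriminant}
$D$ is the set where $\star$ is not semisimple, and $U$ is called
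\emph{semisimple} if $D \neq U$. The number of characters of
$(V, \star)$ is the rank of its trace form, so $D$ is then empty or a
hypersurface.

Locally on $U \setminus D$ there are an orthonormal basis
$e_1, \dotsc, e_N$ of normalized idempotents, canonical coordinates
$u_i$ and functions $\Delta_i$ such that
\[
  v \star e_i = (\partial_v u_i)\, e_i, \qquad
  \eta(e_i, \one) = \Delta_i^{-1/2}.
\]
Let $\Pi_i$ be the orthogonal projection onto $\CC e_i$. An
\emph{$R$-matrix} is a series $R = \Id + R_1 z + \dotsb$ of
endomorphisms of $V$ which is symplectic, that is
$R^*(-z) R(z) = \Id$, and satisfies
\begin{equation}
  \label{eq:R}
  z\, \partial_v (R e_i) = (v \star {} - \partial_v u_i)\, R e_i
  \qquad (v \in V).
\end{equation}
By \cite{Gi01}, $R$-matrices exist on the universal cover of
$U \setminus D$. They are obtained from any one of them by right
multiplication with
\begin{equation}
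  \label{eq:ambiguity}
  \exp\Big(\sum_i a_i(z) \Pi_i\Big), \qquad a_i \in z\,\CC[[z^2]].
\end{equation}

Along a curve with parameter $t$, a prime denotes $d/dt$ and $C$
denotes multiplication by the velocity. The eigenvalues of $C$ are
$\lambda_i = u_i'$. Let $\Lambda$ be the diagonal matrix of the
$\lambda_i$, let $\theta$ be the antisymmetric matrix
$\theta_{ij} = \eta(e_i, e_j')$, and let $\sR_k$ be the matrix of
$R_k$ in the basis $e_i$. Then \eqref{eq:R} becomes
\begin{equation}
  \label{eq:rec}
  [\Lambda, \sR_{k+1}] = \sR_k' + \theta \sR_k .
\end{equation}
If the $\lambda_i$ are distinct, the cases $k = 0, 1$ show that the
diagonal entries $r_i$ of $\sR_1$ satisfy
\begin{equation}
  \label{eq:r}
  r_i' = \sum_{j \neq i} \frac{\theta_{ij}^2}{\lambda_j - \lambda_i}.
\end{equation}

\subsection{Discriminant and turning points}

\begin{definition}
  A point $p \in D$ is \emph{ordinary} if the trace form has rank
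  $N - 1$ at $p$, that is, if
  $(V, \star_p) \cong \CC[x]/(x^2) \times \CC^{N-2}$.
  A \emph{test line} at such a point is a germ $t \mapsto p + tv$, not
  contained in $D$, such that $v$ generates the algebra
  $(V, \star_p)$.
\end{definition}

\begin{remark}
  \label{rmk:chazy}
  For $N = 2$ every point of $D$ is ordinary. For $N = 3$, consider
  the semisimple Frobenius manifold of \cite[Appendix~C]{Du} with
  potential
  $\frac12 t_1^2 t_3 + \frac12 t_1 t_2^2 - \frac1{16} t_2^4
  \gamma(t_3)$, where $\gamma$ is a multiple of the Eisenstein series
  $E_2$. Its algebra is $\CC[x]/(x^3)$ at every point of the
  hypersurface $t_2 = 0$.
\end{remark}

A generic line through an ordinary point is a test line. We number the
eigenvalues so that $\lambda_1(0) = \lambda_2(0)$, and put
$\sigma = \frac12 \partial_v(u_1 - u_2)$. Since $v$ still generates
the algebra at nearby points, $\sigma^2$ is a holomorphic function
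near $p$ with zero set $D$. We call the test line \emph{simple} if
$\sigma^2$ has a simple zero on it. In that case $D$ is smooth at $p$,
and a neighborhood of $p$ is the product of a disc and a polydisc in
$D$, the discs being parallel simple test lines.

Fix a simple test line. Put $\cO = \CC\{t\}$ and
$u_i = \int_0^t \lambda_i\,dt$. By the Chinese remainder theorem,
$A = \cO[C]$ is isomorphic to $\CC\{\sqrt t\} \times \cO^{N-2}$.
Explicitly,
\begin{equation}
  \label{eq:A}
  \sum_i a_i \Pi_i \in A \iff
  a_1 + a_2,\ \frac{a_1 - a_2}{\sqrt t},\ a_3, \dotsc, a_N \in \cO.
\end{equation}

\begin{example}
  \label{ex:model}
  The Frobenius manifold of the 3-spin theory is $\CC^2$ with
  potential $\frac12 t_0^2 t_1 + \frac1{72} t_1^4$ and canonical
  coordinates $t_0 \pm 2 (t_1/3)^{3/2}$. The coefficients of the
  $R$-matrix of this theory are Laurent polynomials in $t_1$
  \cite{PPZ}. The \emph{model} is its direct sum with $N - 2$ trivial
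  one-dimensional theories, whose $R$-matrices are $1$. We mark the
  objects of the model with a hat.

  The simple test line determines a curve in the model, namely
  \[
    t_0 = \tfrac12 (u_1 + u_2), \qquad
    t_1 = 3 \big(\tfrac14 (u_1 - u_2)\big)^{2/3}, \qquad
    \hat u_i = u_i \quad (i \ge 3).
  \]
  As $u_1 - u_2$ is $t^{3/2}$ times a unit, $t_1$ is a local
  coordinate at $t = 0$. The operators $\hat C$ and $C$ have the same
  eigenvalues. The units $\hat\one$ and $\one$ are cyclic vectors for
  them, including at $t = 0$.
\end{example}

\begin{lemma}
  \label{lem:factor}
  On a simple test line there is a holomorphic isometry
  $G\colon \hat V \otimes \cO \to V \otimes \cO$ with $CG = G\hat C$.
  For a possibly multivalued $R$-matrix $R$, put
  $F = R G \hat R^{-1} = \sum_k F_k z^k$.
  \begin{enumerate}
  \item[(a)] If $F_{k-1}$ is holomorphic at $t = 0$, then so is
    $F_k - c\, \Pi_1 G$ for some $c \in \CC$.
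  \item[(b)] The coefficients $F_0, \dotsc, F_k$ are holomorphic at
    $t = 0$ if and only if $R_1, \dotsc, R_k$ are single-valued on the
    punctured line.
  \end{enumerate}
\end{lemma}

\begin{proof}
  The cyclic vectors identify both modules with $A$. Two perfect
  $A$-invariant pairings on $A$ differ by a unit of $A$, and every
  unit of $A$ is a square. This gives $G$. We choose signs so that
  $G \hat e_i = e_i$.

  The series $F$ maps $\hat R \hat e_i$ to $R e_i$. Hence \eqref{eq:R}
  gives $zF' = CF - F\hat C$, or
  \[
    F_0 = G, \qquad F_{k-1}' = L(F_k), \qquad
    \text{where } L(X) = CX - X\hat C = [C, XG^{-1}]\, G .
  \]
  In particular,
  \begin{equation}
    \label{eq:trace}
    \tr(b F_k' G^{-1}) = 0
    \quad \text{for all $k \ge 0$ and all $b$ commuting with $C$.}
  \end{equation}

  Since $C$ has a cyclic vector, its commutant has dimension $N$ for
  every $t$, including $t = 0$. So $L$ has constant rank. If $F_{k-1}$
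  is holomorphic, then $F_{k-1}'$ therefore has a holomorphic preimage
  $H$ under $L$, and
  \[
    F_k = H + aG, \qquad a = \sum_i a_i \Pi_i .
  \]
  Insert this into \eqref{eq:trace} with $b = \sum_i b_i \Pi_i \in A$.
  The term $\tr(b a G' G^{-1})$ vanishes by the case $k = 0$ of
  \eqref{eq:trace}, and we are left with
  \[
    \sum_i b_i a_i' = -\tr(b H' G^{-1}) \in \cO .
  \]
  By \eqref{eq:A}, this says that $a_1' + a_2'$,
  $\sqrt t\,(a_1' - a_2')$ and $a_3', \dotsc, a_N'$ lie in $\cO$.
  Integrating, we find that $a_1 + a_2, a_3, \dotsc, a_N \in \cO$ and
  $a_1 - a_2 \in c + \sqrt t\,\cO$ for a constant $c$. Thus
  $a - c\,\Pi_1 \in A$, which proves (a).

  The monodromy exchanges $\Pi_1$ and $\Pi_2$, so $c = 0$ if $F_k$ is
  single-valued. Since $G$ and $\hat R$ are single-valued, (b) follows
  by induction.
\end{proof}

\section{Cohomological Field Theories}

\subsection{Definitions}
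\label{sec:def}

We write $\pi$ for forgetful maps and $\iota$ for gluing maps. A
\emph{CohFT} on $(V, \eta, \one)$ is a system of $S_n$-equivariant
linear maps $\Omega_{g,n}\colon V^{\otimes n} \to H^*(\Mbar_{g,n})$
with two properties. The \emph{gluing axiom} says that $\iota^* \Omega$
is obtained from $\Omega$ by inserting $\eta^{-1}$ at the node. The
\emph{unit axiom} says that
$\Omega_{g,n+1}(\dotsc, \one) = \pi^* \Omega_{g,n}(\dotsc)$ and
$\Omega_{0,3}(a, b, \one) = \eta(a, b)$.

A \emph{convergent CohFT} is a holomorphic family of CohFTs over a
connected neighborhood $U$ of $0 \in V$, whose value at $\tau \in U$
is
$\sum_k \frac1{k!} \pi_* \Omega_{g,n+k}|_0(\dotsc, \tau^{\otimes k})$.
On a ball, Taylor's formula shows that the last condition is
equivalent to
\begin{equation}
  \label{eq:shift}
  \partial_v \Omega_{g,n}(\dotsc) = \pi_* \Omega_{g,n+1}(\dotsc, v).
\end{equation}
The tensor $\Omega_{0,3}$ makes $U$ a Frobenius manifold, and $\Omega$
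is called semisimple if $U$ is.

The \emph{strata algebra} $\cS_{g,n}$ is the finite-dimensional
algebra with a basis of stable graphs decorated by $\kappa$- and
$\psi$-classes \cite{GP, Pi, PPZ}. Products, push-forwards and
pull-backs are defined on it by the usual rules. They satisfy the
projection formula and are compatible with the natural map
$q\colon \cS_{g,n} \to H^*(\Mbar_{g,n})$.

\subsection{Reconstruction}

A \emph{frame} is a tuple $\phi_1, \dotsc, \phi_N \in V[[z]]$ with
$\eta(\phi_i(z), \phi_j(-z)) = \delta_{ij}$. Let $\xi \in V[[z]]$ be
such that the series $\eta(\phi_i(z), \xi(z))$ have nonzero constant
terms. We define
$\Theta^{\phi,\xi}_{g,n}(v_1, \dotsc, v_n) \in \cS_{g,n}$ as a sum
over stable graphs $\Gamma$, with weight $1/|\Aut \Gamma|$, and over
colorings of their vertices by $1, \dotsc, N$. The decoration is the
product of
\begin{itemize}
\item $\eta(\phi_i(\psi_l), v_l)$ for the leg $l$ at a vertex of color
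  $i$;
\item $E_{ij}(\psi, \bar\psi) = \big(\delta_{ij} - \eta(\phi_i(\psi),
  \phi_j(\bar\psi))\big)/(\psi + \bar\psi)$ for an edge whose ends
  have colors $i, j$ and cotangent classes $\psi, \bar\psi$;
\item $\exp(-\sum_{k \ge 0} c_{ik} \kappa_k)$ for a vertex of color
  $i$, where $\sum_k c_{ik} z^k = \log \eta(\phi_i, \xi)$.
\end{itemize}
Here $\kappa_0 = 2g - 2 + n$ at a vertex of type $(g, n)$. The sum
does not depend on the order or the signs of the $\phi_i$. For an
$R$-matrix $R$ we put
\[
  \tOm = \Theta^{\phi, \one}, \qquad \phi_i(z) = R(-z) e_i .
\]
This is Givental's graph sum, with the dilaton leaves summed into
$\kappa$-classes as usual.

\begin{theorem}[{\cite{Te}; see also \cite[Section~2]{PPZ}}]
  \label{thm:GT}
  For every $R$-matrix, $q(\tOm)$ is a CohFT at each point of
  $U \setminus D$. If $\Omega$ is a semisimple convergent CohFT, then
  near each point of $U \setminus D$ there is a unique $R$-matrix with
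  $\Omega = q(\tOm)$.
\end{theorem}

By uniqueness, the $R$-matrix of a CohFT is single-valued on
$U \setminus D$.

For any $R$-matrix, the two graphs of type $(1,1)$ and \eqref{eq:R}
give the genus one formula of \cite{Gi98}:
\begin{equation}
  \label{eq:genus1}
  \omega(v) := \int_{\Mbar_{1,1}} q\big(\tOm_{1,1}(v)\big)
  = \frac1{48} \sum_i \partial_v \log \Delta_i
  + \frac12 \sum_i r_i\, \partial_v u_i .
\end{equation}

\subsection{Relations in the tautological ring}
\label{sec:rel}

A \emph{tautological ideal} $J$ is a system of ideals
$J_{g,n} \subseteq \cS_{g,n}$ which is stable under relabeling,
forgetful push-forward, and gluing with arbitrary classes. The kernel
of $q$ is an example. We call a system of $\cS_{g,n}$-valued functions
on $U \setminus D$, or on a punctured disc, \emph{$J$-regular} if
their images in $\cS_{g,n}/J_{g,n}$ extend holomorphically.

\begin{definition}
  The ideal of relations $I(\Omega)$ of a semisimple convergent CohFT
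  is the smallest tautological ideal $J$ for which $\tOm$ is
  $J$-regular. We write $P$ for the ideal of relations of the 3-spin
  theory.
\end{definition}

In other words, $I(\Omega)$ is generated by the singular parts of
$\tOm$, as in \cite[Definition~3.3.1]{Ja}. By Theorem~\ref{thm:GT} it
is contained in $\ker q$.

\begin{theorem}
  \label{thm:main}
  Let $\Omega$ be a semisimple convergent CohFT whose discriminant $D$
  contains an ordinary point. Then $P \subseteq I(\Omega)$. If the
  ordinary points are dense in $D$, then $I(\Omega) = P$. In
  particular, any two CohFTs of the latter kind have the same
  relations.
\end{theorem}

We first show that two operations preserve regularity. Consider a germ
of a curve in a semisimple Frobenius manifold which meets $D$ only at
$t = 0$, and the frame $\phi$ of a single-valued $R$-matrix. Call
$\xi \in (V \otimes \cO)[[z]]$ \emph{admissible} if its constant term
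$\xi(0)$ is invertible for $\star$ at $t = 0$.

\begin{lemma}
  \label{lem:inv}
  Let $J$ be a tautological ideal and let $\xi$ be admissible. Whether
  $\Theta^{\phi,\xi}$ is $J$-regular does not change if
  \begin{enumerate}
  \item[(a)] we replace $(\phi, \xi)$ by $(F(-z)\phi, F(z)\xi)$, where
    $F$ is an invertible symplectic series with coefficients
    holomorphic at $t = 0$; or
  \item[(b)] we replace $\xi$ by another admissible vector $\xi + w$.
  \end{enumerate}
\end{lemma}

\begin{proof}
  Both arguments can be run backwards, so we assume that
  $\Theta^{\phi,\xi}$ is $J$-regular.

  (a) This is the composition law of Givental's action. The vertex
  factors do not change, and in the leg factors $v_l$ becomes
  $F^{-1}(\psi_l) v_l$. The edge factor acquires the additional term
  \[
    \eta\Big(\phi_i(\psi),\,
    \frac{\Id - F^*(-\psi) F(-\bar\psi)}{\psi + \bar\psi}\,
    \phi_j(\bar\psi)\Big),
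  \]
  which is a holomorphic bivector inserted into two leg factors.
  Expand the product over the edges, and cut the edges which carry the
  additional term. The new graph sum becomes a finite sum of gluings
  of classes $\Theta^{\phi,\xi}$, multiplied by $\psi$-classes and
  holomorphic functions. So it is $J$-regular.

  (b) Put $\xi_s = \xi + sw$ and $\Theta^s = \Theta^{\phi,\xi_s}$. We
  claim that
  \begin{equation}
    \label{eq:dilaton}
    \partial_s \Theta^s_{g,n}(\dotsc)
    = -\pi_*\big(\psi_{n+1}\,
    \Theta^s_{g,n+1}(\dotsc, w(\psi_{n+1}))\big).
  \end{equation}
  The factor $\psi_{n+1}$ kills the graphs in which the last leg is at
  a trivalent rational vertex. The others are graphs of type $(g,n)$
  with a chosen vertex, say of color $i$. There
  $\kappa_k = \pi^*\kappa_k + \psi_{n+1}^k$, so the last leg
  contributes the series
  \[
    z\, \frac{\eta(\phi_i, w)}{\eta(\phi_i, \xi_s)}
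    = \sum_k (\partial_s c_{ik})\, z^{k+1}
  \]
  at $z = \psi_{n+1}$. Its push-forward is
  $\sum_k (\partial_s c_{ik}) \kappa_k$, which proves the claim.

  By \eqref{eq:dilaton}, all $s$-derivatives of $\Theta^s$ at $s = 0$
  are $J$-regular. The function
  \[
    \nu(s,t) = \det\big(\xi_s(0) \star {}\big)
    = \prod_i \Delta_i^{1/2}\, \eta(e_i, \xi_s(0))
  \]
  is polynomial in $s$ and holomorphic in $t$. For large $M$, the
  product $\nu^M \Theta^s_{g,n}$ is a polynomial in $s$, and its
  coefficients are $J$-regular by the Leibniz rule. Now set $s = 1$
  and divide by the unit $\nu(1,t)^M$.
\end{proof}

\begin{proposition}
  \label{prop:compare}
  Let $p$ be an ordinary point of a semisimple Frobenius manifold
  which has a simple test line. Let $R$ be an $R$-matrix which is
  single-valued on the complement of $D$ near $p$. Then $\tOm$ is
  $J$-regular near $p$ if and only if $P \subseteq J$.
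\end{proposition}

\begin{proof}
  A neighborhood of $p$ is fibered by simple test lines. By Laurent
  expansion in $t$, it suffices to prove the statement on each of
  them. There the symplectic series $F$ of Lemma~\ref{lem:factor} is
  holomorphic, and $\phi = F(-z)\hat\phi$. The vector $F^{-1}\one$ is
  admissible because $G^{-1}\one$ is cyclic for $\hat C$. By
  Lemma~\ref{lem:inv}, if one of
  \[
    \tOm = \Theta^{\phi,\one}, \qquad
    \Theta^{\hat\phi, F^{-1}\one}, \qquad
    \Theta^{\hat\phi, \hat\one}
  \]
  is $J$-regular, then so are the other two. In the last sum every
  edge with an end of color $i \ge 3$ has factor zero. So this sum is
  the 3-spin graph sum plus constants. It depends only on the local
  coordinate $t_1$, and is therefore $J$-regular exactly when
  $P \subseteq J$.
\end{proof}

\subsection{Local extension}
\label{sec:localext}

The hypothesis of the next theorem is the case $m = 3$ of \cite{Ja}.

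\begin{theorem}
  \label{thm:localext}
  Suppose that a semisimple Frobenius manifold has coordinates
  $t_0, t_1, u_3, \dotsc, u_N$ centered at $p$ such that
  $t_0 \pm \frac23 t_1^{3/2}, u_3, \dotsc, u_N$ are canonical
  coordinates. Then a neighborhood of $p$ is the Frobenius manifold of
  a convergent CohFT.
\end{theorem}

We need two standard properties of the graph sum. We recall their
proofs because Section~\ref{sec:ex} uses them in the strata algebra.

\begin{lemma}
  \label{lem:formal}
  For any $R$-matrix, $\tOm$ satisfies the gluing axiom and
  \eqref{eq:shift} in the strata algebra.
\end{lemma}

\begin{proof}
  In a pull-back by $\iota$, the node either is an edge of the graph
  or splits a vertex. These cases contribute
  $-(\psi + \bar\psi) E_{ij}$ and $\delta_{ij}$. Their sum is
  $\eta(\phi_i(\psi), \phi_j(\bar\psi))$, as the gluing axiom
  requires.

  For \eqref{eq:shift}, put $\lambda_i = \partial_v u_i$ and
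  $\chi_i = (\phi_i - e_i)/z$. By \eqref{eq:R} we have
  $z\partial_v \phi_i = (\lambda_i - v \star{}) \phi_i$. As in the
  proof of \eqref{eq:dilaton}, the leg carrying $v$ contributes, at a
  vertex which remains stable,
  \[
    \eta(\phi_i, v)/\eta(\phi_i, \one)
    = \lambda_i - z\, \partial_v \log \eta(\phi_i, \one).
  \]
  The second term pushes forward to the derivative of the vertex
  factor. Apply the string equation to the first term, and add the
  graphs in which the vertex carrying $v$ is contracted. The effect is
  to replace one leg factor by
  $\eta((\lambda_i - v \star{})\chi_i, v_l) = \eta(\partial_v\phi_i,
  v_l)$, or one edge factor $E_{ij}(z,w)$ by
  \[
    \lambda_i \frac{E_{ij}(z,w) - E_{ij}(0,w)}z
    + \lambda_j \frac{E_{ij}(z,w) - E_{ij}(z,0)}w
    + \eta(\chi_i(z), v \star \chi_j(w)).
  \]
  Both this expression and $\partial_v E_{ij}$ are equal to
  \[
    \Big(\frac{\lambda_i}z + \frac{\lambda_j}w\Big) E_{ij}
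    + \frac{\eta(\phi_i(z), v \star \phi_j(w)) - \lambda_i\delta_{ij}}{zw}.
    \qedhere
  \]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:localext}]
  The point $p$ is ordinary. On a generic line through it we have
  $\sigma^2 = t_1 (t_1')^2$, so this line is a simple test line.
  Shrink $U$ to a product neighborhood. A loop in the line then
  generates $\pi_1(U \setminus D)$, and it acts on an $R$-matrix by a
  factor \eqref{eq:ambiguity}.

  We remove this factor order by order. Suppose that
  $R_1, \dotsc, R_{k-1}$ are single-valued, so that $a_i = O(z^k)$. If
  $k$ is even, then $R_k$ is single-valued because the $a_i$ are odd.
  If $k$ is odd, replace $R$ by $R \exp(-c z^k \Pi_1)$, with $c$ as in
  Lemma~\ref{lem:factor}. Then $F_k$ is holomorphic, so $R_k$ is
  single-valued on the line. As the $a_i$ are constant, it is
  single-valued on $U \setminus D$.

  In the limit we obtain a single-valued $R$-matrix. By
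  Proposition~\ref{prop:compare} with $J = \ker q$, the classes
  $q(\tOm)$ extend to $U$. The CohFT axioms, equation \eqref{eq:shift}
  and the identity $\tOm_{0,3}(a,b,c) = \eta(a \star b, c)$ hold on
  $U \setminus D$, and by continuity on $U$.
\end{proof}

\subsection{Equivalence of relations}
\label{sec:eq}

It remains to see that the test lines of a CohFT are simple. Consider
a single-valued $R$-matrix and a germ of a curve on which the
$\lambda_i$ are distinct for $t \neq 0$. With
$u_i = \int_0^t \lambda_i\,dt$, the function $\sum_i r_i u_i$ is
single-valued, so its derivative has no residue. Hence
\eqref{eq:genus1} and \eqref{eq:r} give
\begin{equation}
  \label{eq:res}
  \Res_{t=0} \omega = \frac1{48} \ord_t \prod_i \Delta_i
  + \frac12 \Res_{t=0} \sum_{i<j} \theta_{ij}^2\,
  \frac{u_i - u_j}{\lambda_i - \lambda_j}\, dt .
\end{equation}

\begin{lemma}
  \label{lem:simple}
  For a semisimple convergent CohFT, every test line at an ordinary
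  point is simple.
\end{lemma}

\begin{proof}
  Let $k = \ord_t \sigma^2 \ge 1$. Let $b$ be the sum of the two
  colliding idempotents, and put
  $a = (C - \frac12(\lambda_1 + \lambda_2))\, b$. The vectors
  $a, b, e_3, \dotsc, e_N$ form a holomorphic basis. Since
  $\eta(a,a) = \sigma^2 \eta(b,b)$ and $\eta$ is nondegenerate,
  $h = \eta(a,b)$ is a unit. The two idempotents are
  $\pm w_\pm/2\sigma$, where $w_\pm = a \pm \sigma b$, and
  \[
    \eta(w_\pm, w_\pm) = \pm 2\sigma\big(h \pm \sigma\eta(b,b)\big),
    \qquad
    \eta(w_+, w_-') = -\sigma' h + O(\sigma).
  \]
  It follows that $\ord_t \prod_i \Delta_i = k$ and that, as
  $t \to 0$,
  \[
    \theta_{12}^2 \sim -\Big(\frac{\sigma'}{2\sigma}\Big)^2
    \sim -\frac{k^2}{16 t^2}, \qquad
    \frac{u_1 - u_2}{\lambda_1 - \lambda_2} \sim \frac{2t}{k+2}.
  \]
  The other terms of \eqref{eq:res} contribute no residue. Those with
  $i, j \ge 3$ are holomorphic. For $j \ge 3$, the term $(1,j)$ has
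  the form $(\alpha + \beta\sigma)/\sigma$ with
  $\alpha, \beta \in \cO$, and the term $(2,j)$ arises from it by
  $\sigma \mapsto -\sigma$, so their sum is holomorphic. Since
  $\omega$ is holomorphic for a CohFT, we get
  \[
    0 = \frac k{48} - \frac{k^2}{16(k+2)} = \frac{k(1-k)}{24(k+2)},
  \]
  and so $k = 1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
  By Theorem~\ref{thm:GT} and Lemma~\ref{lem:simple},
  Proposition~\ref{prop:compare} applies at every ordinary point.
  Taking $J = I(\Omega)$ gives $P \subseteq I(\Omega)$. Taking $J = P$
  shows that $\tOm$ modulo $P$ extends across the ordinary points. The
  remaining points of $D$ form an analytic set. If the ordinary points
  are dense in $D$, this set has codimension at least two in $U$, and
  holomorphic functions extend across it. Hence
  $I(\Omega) \subseteq P$.
\end{proof}

\subsection{An example without ordinary points}
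\label{sec:ex}

By the explicit $R$-matrix of \cite{PPZ}, the coefficient of
$\kappa_1$ in the 3-spin graph sum on $\Mbar_2$ is a nonzero multiple
of $1/t_1$. So $P_{2,0}$ contains a relation in which $\kappa_1$
occurs. It extends the Faber--Zagier relation $\kappa_1 = 0$ on $M_2$.

\begin{theorem}
  \label{thm:counter}
  There is an eight-dimensional semisimple convergent CohFT $\Omega$,
  with smooth nonempty discriminant, such that $\kappa_1$ has
  coefficient zero in every element of $I(\Omega)_{2,0}$. In
  particular $I(\Omega) \neq P$.
\end{theorem}

We will construct a Frobenius manifold on which the $\Delta_i$ vanish
to such a high order that the only obstruction to a CohFT is the
residue \eqref{eq:res}. The construction contains a parameter $c$,
which we use to cancel this residue.

\subsubsection{The Frobenius manifold}

Consider the plane curve
\[
  t = y^8, \qquad x = y^{11} + y^{13}.
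\]
Let $y_i$ be the eight roots of $t$, and $\lambda_i$ the corresponding
values of $x$. Put $f = \prod_i (x - \lambda_i)$ and
$f_i = \partial_x f(\lambda_i) = 8 y_i^{77}(1 + O(y))$. By Lagrange
interpolation,
\begin{equation}
  \label{eq:euler}
  \sum_i \lambda_i^m / f_i = \delta_{m,7} \qquad (0 \le m \le 7).
\end{equation}
So $\eta(a,b) = \sum_i a(\lambda_i) b(\lambda_i)/f_i$ is a perfect
pairing on $A = \cO[x]/(f)$. Multiplication by $x$ has orthonormal
eigenvectors $e_i$ with $\eta(e_i, a) = a(\lambda_i) f_i^{-1/2}$.

Take the connection on $A$ for which $1, x, \dotsc, x^7$ are flat, and
average it with its $\eta$-adjoint. The result is a holomorphic
connection $\nabla^0$ which preserves $\eta$. Its matrix $\theta^0$ in
the basis $e_i$ is the antisymmetric part of $-Q'Q^{-1}$, where
$Q_{im} = \lambda_i^m f_i^{-1/2}$. Now $Q$ is an invertible
holomorphic matrix in $y$, of Vandermonde type at $y = 0$, times a
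diagonal matrix of powers of $y$. Hence $\theta^0 = O(1/t)$.

The tensor
$t^3 (x \otimes 1 - 1 \otimes x)(x^3 \otimes 1 + 1 \otimes x^3)$
defines, via $\eta$, a holomorphic antisymmetric endomorphism $B$ of
$A$, with matrix
\[
  B_{ij} = \frac{t^3 (\lambda_i - \lambda_j)(\lambda_i^3 + \lambda_j^3)}
  {f_i^{1/2} f_j^{1/2}} = O(y^{-9}).
\]
For $c \in \CC$, let $V$ be the space of flat sections of
$\nabla^0 + cB\,dt$. Multiplication by $x$ becomes a holomorphic
family $C(t)$ of self-adjoint operators on $(V, \eta)$, for which
\begin{equation}
  \label{eq:theta}
  \theta = \theta^0 + cB = O(y^{-9}).
\end{equation}
Let $\one \in V$ be the flat section with value $1$ at $t = 0$. It is
cyclic for $C(0)$.

We unfold this family, following the method of \cite{HM}. Take
coordinates $s_0, \dotsc, s_7$ with $s_1 = t$, write
$\partial_a = \partial/\partial s_a$, and solve
\[
  \partial_a C = \partial_t (C^a)
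\]
with the given values on the $t$-axis. These equations are compatible,
because they give
\[
  \partial_b (C^a) = \sum_{i+j=a-1}\ \sum_{k+l=b-1}
  C^{i+k} (\partial_t C)\, C^{j+l},
\]
which is symmetric in $a$ and $b$. By the Cauchy--Kovalevskaya theorem
there is a unique holomorphic solution near $0$, and by uniqueness it
is self-adjoint.

The form $\sum_a C^a ds_a$ is closed, so it equals $dK$ with
$K(0) = 0$. The map $s \mapsto K\one$ identifies a small polydisc with
a neighborhood $U$ of $0 \in V$, and it sends $\partial_a$ to
$C^a\one$. Let $C^a \one$ act by $C^a$. This defines a commutative
associative product with unit $\one$, for which $\eta$ is invariant.
Since $v \star{} = \partial_v K$, the derivative
$\partial_w \eta(v \star a, b)$ is symmetric in all four vectors. So
there is a potential, and $U$ is a Frobenius manifold.

The eigenvalues of $C$ satisfy
$\partial_a \lambda = \partial_t(\lambda^a)$. By the method of
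characteristics they are given by
\[
  \lambda = w^{11} + w^{13}, \qquad
  t = w^8 - \sum_{a \ge 2} a s_a \lambda^{a-1}.
\]
Thus, on all of $U$, they are holomorphic in $y = t^{1/8}$ and the
other coordinates, and $\lambda_i = y_i^{11}(1 + O(y))$. It follows
that $U$ is semisimple with $D = \{t = 0\}$, and that the algebra
along $D$ is $\CC[x]/(x^8)$. Two perfect invariant pairings differ by
a unit, so $\Delta_i$ is a unit times
$\prod_{j \neq i}(\lambda_i - \lambda_j)$, that is, a unit times
$y^{77}$.

\subsubsection{Pole orders}

There is a single-valued $R$-matrix on $U \setminus D$. Indeed,
$\det R$ is constant by \eqref{eq:R} and Liouville's formula, so the
monodromy factor \eqref{eq:ambiguity} of any $R$-matrix has
$\sum_i a_i = 0$. The monodromy permutes the $\Pi_i$ cyclically, say
$\Pi_i \mapsto \Pi_{i+1}$. We can therefore solve
$b_i - b_{i-1} = a_i$ in odd series, and $R \exp(\sum_i b_i \Pi_i)$ is
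single-valued. We fix such an $R$-matrix from now on. Its entries in
the basis $e_i$ are single-valued in $y$, since the $e_i$ all change
sign together when $y$ circles the origin.

\begin{lemma}
  \label{lem:order}
  The degree $d$ part of
  $\tOm_{g,n}(\partial_{a_1}, \dotsc, \partial_{a_n})$ has order in
  $y$ at least
  \[
    77(g-1) + 11(a_1 + \dotsb + a_n) - 21 d .
  \]
\end{lemma}

\begin{proof}
  We first show that $\sR_k = O(y^{-21k})$. On the $t$-axis this
  follows by induction from \eqref{eq:rec} and \eqref{eq:theta}. The
  off-diagonal entries of $\sR_{k+1}$ have order at least
  $-21k - 9 - 11$. The diagonal entries have $t$-derivative
  $-(\theta \sR_{k+1})_{ii}$, which involves only off-diagonal entries
  and so has order at least $-21k - 29$. Integration in $t$ gains $8$.

  Nothing depends on $s_0$. For $a \ge 2$, equation \eqref{eq:rec} in
  the direction $\partial_a$ shows that $X_k = y^{21k} \sR_k$
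  satisfies
  \[
    \partial_a X_k = [y^{-21}\Lambda^a, X_{k+1}]
    - [y^{-21}\Lambda^a, X_1]\, X_k ,
  \]
  and $y^{-21}\Lambda^a$ is holomorphic. So all derivatives of $X_k$
  in these directions are bounded along the $t$-axis. The Laurent
  coefficients of the negative powers of $y$ in $X_k$ therefore vanish
  identically.

  Now $\partial_a = \sum_j \lambda_j^a \Delta_j^{-1/2} e_j$. Apart
  from a loss of at most $21$ for each unit of degree, a leg
  contributes order $11 a_l - \frac{77}2$, an edge contributes $0$,
  and a vertex contributes $\frac{77}2 \kappa_0$. The numbers
  $\kappa_0$ of the vertices add up to $2g - 2 + n$.
\end{proof}

\begin{lemma}
  \label{lem:tune}
  For a suitable $c$, the form $\omega$ is holomorphic on $U$.
\end{lemma}

\begin{proof}
  The function $\omega(\partial_0) = \frac12 \tr R_1$ is constant. By
  Lemma~\ref{lem:order}, $\omega(\partial_a)$ is holomorphic for
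  $a \ge 2$, and $\omega(\partial_1) = O(y^{-10})$. Being
  single-valued, the latter has at most a simple pole in $t$. By
  Lemma~\ref{lem:formal} and the symmetry of $\tOm_{1,2}$, the form
  $\omega$ is closed. So its residue is constant along $D$, and we may
  compute it on the $t$-axis.

  By \eqref{eq:res} and \eqref{eq:theta}, the residue is a polynomial
  in $c$ of degree at most two. It suffices to show that $c^2$ occurs
  in it. By \eqref{eq:euler},
  \[
    \sum_{i<j} B_{ij}^2\, \frac{u_i - u_j}{\lambda_i - \lambda_j}
    = t^6 \sum_{i,j}
    \frac{u_i (\lambda_i - \lambda_j)(\lambda_i^3 + \lambda_j^3)^2}{f_i f_j}
    = -t^6 \sum_i \frac{u_i}{f_i}.
  \]
  We have
  \[
    u_i = \tfrac8{19} y_i^{19} + \tfrac8{21} y_i^{21}
    = \tfrac8{19}\, t \lambda_i - \tfrac{16}{399}\, y_i^{21},
    \qquad \sum_i \frac{\lambda_i}{f_i} = 0,
    \qquad \sum_i \frac{y_i^{21}}{f_i} \sim t^{-7}.
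  \]
  So the coefficient of $c^2$ is $\frac8{399}$.
\end{proof}

\subsubsection{Extension across the discriminant}

Call a class on $\Mbar_{g,n}$ \emph{induced} if it is a sum of
push-forwards by gluing maps and pull-backs by forgetful maps. The
next lemma is known; compare \cite[Section~2]{CLP}.

\begin{lemma}
  \label{lem:induced}
  Let $(g,n) \neq (0,3), (1,1)$. If $g \le 1$ or $2e < n$, then every
  class in $H^{2e}(\Mbar_{g,n})$ is induced.
\end{lemma}

\begin{proof}
  The class $1$ is a pull-back. For $g \le 1$ the even cohomology is
  spanned by classes of strata \cite{Ke, Pe}, which settles this case.

  Let $g \ge 2$ and $k = 2e < n$, and let $\mathcal C^n$ be the
  $n$-fold fiber power of the universal curve over $M_g$. In fiber
  degree less than $n$, every K\"unneth summand has a factor $H^0$.
  The Leray spectral sequences over $M_g$ degenerate, so
  $H^k(\mathcal C^n)$ is spanned by the pull-backs along the $n$
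  projections to $\mathcal C^{n-1}$.

  We now use mixed Hodge theory \cite{De}. By strictness, the same
  spanning statement holds for the pure parts $W_k H^k$. Restriction
  to a dense open subset of a smooth space is surjective on pure
  parts. Hence $W_k H^k(M_{g,n})$ is spanned by restrictions of
  pull-backs from $\Mbar_{g,n-1}$. Finally, the kernel of
  $H^k(\Mbar_{g,n}) \to W_k H^k(M_{g,n})$ is spanned by push-forwards
  by gluing maps.
\end{proof}

Fix $c$ as in Lemma~\ref{lem:tune} and put $\Omega = q(\tOm)$. We show
by induction on $3g - 3 + n$ that $\Omega_{g,n}$ extends to $U$. This
is clear for $(0,3)$. For $(1,1)$, the two graded parts of
$\Omega_{1,1}(v)$ are given by $\tr(v \star{})$ and $\omega(v)$, which
are holomorphic.

In the other cases, by Poincar\'e duality it suffices to show that
\[
  \int_{\Mbar_{g,n}} \gamma \cdot
  \Omega_{g,n}(\partial_{a_1}, \dotsc, \partial_{a_n})
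\]
is holomorphic for all $\gamma \in H^{2e}(\Mbar_{g,n})$. By the unit
axiom and induction we may assume that all $a_l \ge 1$. If $\gamma$ is
induced, the claim follows by induction from the gluing axiom and
\eqref{eq:shift}. By Lemma~\ref{lem:induced}, only the case $g \ge 2$,
$2e \ge n$ remains. Here the relevant degree is
$d = 3g - 3 + n - e \le 3g - 3 + n/2$. By Lemma~\ref{lem:order}, the
order in $y$ is at least
\[
  77(g-1) + 11 n - 21\,(3g - 3 + n/2) = 14(g-1) + n/2 > 0 .
\]
So $\Omega$ extends. By continuity it is a convergent CohFT on a ball
around $0$.

\subsubsection{The missing relation}

Let $\ell\colon \cS_{2,n} \to \CC$ be the map which forgets all
markings and then takes the coefficient of $\kappa_1$ in $\cS_{2,0}$.
It is supported in degree $n + 1$ and vanishes on graphs without a
vertex of genus two. For $\alpha$ of genus two and $\beta$ of genus
zero,
\begin{equation}
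  \label{eq:ell}
  \ell\big(\iota_*(\alpha \otimes \beta)\big)
  = \ell(\alpha) \int q(\beta).
\end{equation}
Put $J_{0,n} = \ker q$,
\[
  J_{2,n} = \{\alpha : \ell(\gamma\alpha) = 0
  \text{ for all } \gamma \in \cS_{2,n}\},
\]
and $J_{g,n} = \cS_{g,n}$ for all other $g$. These properties of
$\ell$ and the projection formula show that $J$ is a tautological
ideal.

\begin{proof}[Proof of Theorem~\ref{thm:counter}]
  Since $\ell$ vanishes on $J_{2,0}$, it suffices to show that $\tOm$
  is $J$-regular. In genus zero this has just been proved. In genus
  two we show by induction on $n$ that $\ell(\gamma\, \tOm_{2,n})$ is
  holomorphic for all $\gamma \in \cS_{2,n}$.

  If $\gamma$ is a push-forward by a gluing map, then either this
  function is zero or the map attaches a genus zero factor. In the
  second case the claim follows from Lemma~\ref{lem:formal},
  \eqref{eq:ell} and induction. If $\gamma = \pi^*\gamma'$, then by
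  Lemma~\ref{lem:formal} the function is a derivative of
  $\ell(\gamma'\, \tOm_{2,n-1})$.

  Modulo boundary terms, the map forgetting the marking $l$ satisfies
  $\pi^*\psi_j = \psi_j$ and $\pi^*\kappa_k = \kappa_k - \psi_l^k$.
  So, modulo the classes already treated, $\cS_{2,n}$ is spanned by
  monomials divisible by $\psi_1 \dotsm \psi_n$. For such a monomial
  $\gamma$, only the parts of $\tOm_{2,n}$ of degree at most one
  contribute. By Lemma~\ref{lem:order} they have order at least
  $77 - 21 > 0$.
\end{proof}

\begin{thebibliography}{99}
\addcontentsline{toc}{section}{References}

\bibitem{CKP} S.~Canning, B.~Kong, R.~Pandharipande, D.~Petersen,
  A.~Pixton and J.~Schmitt.
  A new tautological relation on $\overline{\mathcal M}_{2,14}$ in
  cohomology. arXiv:2611.17536.

\bibitem{CLP} S.~Canning, H.~Larson and S.~Payne.
  Extensions of tautological rings and motivic structures in the
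  cohomology of $\overline{\mathcal M}_{g,n}$. arXiv:2307.08830.

\bibitem{De} P.~Deligne. Th\'eorie de Hodge II, III.
  \emph{Publ. Math. IH\'ES} 40 (1971) and 44 (1974).

\bibitem{Du} B.~Dubrovin. Geometry of 2D topological field theories.
  In \emph{Integrable systems and quantum groups}, Lecture Notes in
  Math. 1620, Springer, 1996.

\bibitem{GJ} D.~Genlik and F.~Janda.
  From 3-spin to negative $r$-spin: limits of cohomological field
  theories and tautological relations. arXiv:2609.36509.

\bibitem{Gi98} A.~Givental.
  Elliptic Gromov--Witten invariants and the generalized mirror
  conjecture. In \emph{Integrable systems and algebraic geometry},
  World Scientific, 1998.

\bibitem{Gi01} A.~Givental.
  Semisimple Frobenius structures at higher genus.
  \emph{Internat. Math. Res. Notices} (2001). arXiv:math/0008067.

\bibitem{GP} T.~Graber and R.~Pandharipande.
  Constructions of nontautological classes on moduli spaces of curves.
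  \emph{Michigan Math. J.} 51 (2003).

\bibitem{He99} C.~Hertling. Multiplication on the tangent bundle.
  arXiv:math/9910116.

\bibitem{He02} C.~Hertling.
  \emph{Frobenius manifolds and moduli spaces for singularities}.
  Cambridge University Press, 2002.

\bibitem{HM} C.~Hertling and Yu.~Manin.
  Unfoldings of meromorphic connections and a construction of
  Frobenius manifolds. arXiv:math/0207089.

\bibitem{Ja} F.~Janda.
  Frobenius manifolds near the discriminant and relations in the
  tautological ring. \emph{Lett. Math. Phys.} 108 (2018).
  arXiv:1505.03419; we follow the numbering of the arXiv version.

\bibitem{Ke} S.~Keel.
  Intersection theory of moduli space of stable $n$-pointed curves of
  genus zero. \emph{Trans. Amer. Math. Soc.} 330 (1992).

\bibitem{Mi} T.~Milanov.
  Analyticity of the total ancestor potential in singularity theory.
  \emph{Adv. Math.} 255 (2014).

\bibitem{PPZ} R.~Pandharipande, A.~Pixton and D.~Zvonkine.
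  Relations on $\overline{\mathcal M}_{g,n}$ via 3-spin structures.
  \emph{J. Amer. Math. Soc.} 28 (2015), 279--309.

\bibitem{Pe} D.~Petersen.
  The structure of the tautological ring in genus one.
  \emph{Duke Math. J.} 163 (2014). arXiv:1205.1586.

\bibitem{Pi} A.~Pixton.
  Conjectural relations in the tautological ring of
  $\overline{\mathcal M}_{g,n}$. arXiv:1207.1918.

\bibitem{Te} C.~Teleman.
  The structure of 2D semi-simple field theories.
  \emph{Invent. Math.} 188 (2012).

\bibitem{Wa} W.~Wasow.
  \emph{Asymptotic expansions for ordinary differential equations}.
  Interscience, 1965.

\end{thebibliography}

\end{document}
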